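# A short proof of two evaluations of determinants of path generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler and Yaqubi evaluated two Hankel determinants whose entries are generating functions for three-step paths with a prescribed starting point and a free end point. We give a short, self-contained proof of both evaluations, for all values of the parameters. One explicit change of basis makes the Hankel matrix triangular up to the order of its rows, and both determinants can be read off from the result. The earlier evaluations of Cigler and Krattenthaler, for a fixed end point, follow by taking the terms of highest degree.

## 1. Introduction

Many sequences that count lattice paths have very simple Hankel determinants. The standard examples are the Catalan numbers $C_m$ and the Motzkin numbers $M_m$, for which
$$
\det_{0\le i,j\le n-1}(C_{i+j})=\det_{0\le i,j\le n-1}(M_{i+j})=1
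$$
(see [1, 10]). This article is about weighted versions of such identities.

A *three-step path* is a lattice path with steps $(1,1)$, $(1,0)$ and $(1,-1)$. These steps have weights $1$, $x+y$ and $xy$, respectively, where $x$ and $y$ are indeterminates. The weight of a path is the product of the weights of its steps. Let $\mathcal P^+_m(k,l)$ be the total weight of the three-step paths from $(0,k)$ to $(m,l)$ that stay weakly above the horizontal axis. Throughout, $k$ is a fixed non-negative integer, and we abbreviate
$$
K=k+1,\qquad t=xy,\qquad c=(1+x)(1+y),\qquad [s]=\frac{y^{sK}-x^{sK}}{y^{K}-x^{K}}.
$$

For paths with both ends fixed, Cigler and Krattenthaler proved the following two results.

**Theorem 1** ([4, Theorem 1]). *For $n\ge1$ and $k\ge0$,*
$$
\det_{0\le i,j\le n-1}\big(\mathcal P^+_{i+j}(0,k)\big)=
\begin{cases}
(-1)^{n_1\binom K2}\,t^{K^2\binom{n_1}2},& n=Kn_1,\\
0,&\text{otherwise.}
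\end{cases}
\tag{1.1}
$$

**Theorem 2** ([4, Theorem 2]). *For $n\ge1$ and $k\ge0$,*
$$
\det_{0\le i,j\le n-1}\big(\mathcal P^+_{i+j+1}(0,k)\big)=
\begin{cases}
(-1)^{n_1\binom K2}\,t^{K^2\binom{n_1}2}\,[n_1+1],& n=Kn_1,\\
(-1)^{n_1\binom K2+\binom k2}\,t^{K^2\binom{n_1}2+n_1kK}\,[n_1+1],& n=Kn_1+k,\\
0,&\text{otherwise.}
\end{cases}
\tag{1.2}
$$

Krattenthaler and Yaqubi [8] let the end point vary. Put
$$
a_m(h)=\sum_{l\ge0}\mathcal P^+_m(h,l),
$$
and
$$
D_0(n)=\det_{0\le i,j\le n-1}\big(a_{i+j}(k)\big),\qquad
D_1(n)=\det_{0\le i,j\le n-1}\big(a_{i+j+1}(k)\big).
$$
Their two main theorems read as follows.

**Theorem 3** ([8, Theorem 3]). *For $n\ge1$ and $k\ge0$,*
$$
D_0(n)=
\begin{cases}
(-1)^{n_1\binom K2}\,t^{K^2\binom{n_1+1}2-n},& n=Kn_1,\\
(-1)^{n_1\binom K2}\,t^{K^2\binom{n_1+1}2},& n=Kn_1+1,\\
0,& n\not\equiv0,1\pmod K.
\end{cases}
\tag{1.3}
$$

**Theorem 4** ([8, Theorem 4]). *For $n\ge1$ and $k\ge0$,*
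$$
D_1(n)=
\begin{cases}
(-1)^{n_1\binom K2}\,t^{K^2\binom{n_1+1}2-n}\,\big([n_1+1]+(-1)^k[n_1]\big),& n=Kn_1,\\
(-1)^{n_1\binom K2}\,t^{K^2\binom{n_1+1}2}\,c\,[n_1+1],& n=Kn_1+1,\\
(-1)^{(n_1+1)\binom K2+k}\,t^{K^2\binom{n_1+1}2+(k^2-1)(n_1+1)}\,c\,[n_1+1],& n=Kn_1+k,\\
0,& n\not\equiv0,1,k\pmod K.
\end{cases}
\tag{1.4}
$$

*Remark.* As in [8], for $k=0$ only the first line of each formula is to be used. For $k=1$, the second and third lines of (1.4) coincide.

The proof in [8] multiplies the Hankel matrices by a "connection matrix". This produces the matrices of Theorems 1 and 2, up to scalar factors and a correction in the last row. The properties of the connection matrix are established through multiple sums, using the Chu–Vandermonde formula, a contiguous relation for ${}_5F_4$-series and a ${}_4F_3$-summation. The row reductions of [4] are then adapted to the corrected matrices, and Theorem 2 is used as well. We know of no other proof for general $k$. For $k=0$ and unit step weights, Yaqubi and Mirzavaziri [11] give short proofs by matrix factorisation.

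Here we prove Theorems 3 and 4 directly. The proof needs no summation formula, no reflection principle, no explicit formula for the general matrix entry, and no previously evaluated determinant. The idea is that a path of length $m\le h$ starting at height $h$ cannot fall below the axis, so that $a_m(h)=c^m$. Row operations turn the starting height $k$ into any of the heights $2K-1,3K-1,\dots$, because the corresponding Chebyshev polynomials are divisible by the one for height $k$. Taking differences then cancels the powers of $c$ and leaves a triangular matrix with permuted rows.

Several ingredients are known.

- The translation between paths and a linear functional on polynomials is classical; see Viennot [10].
- For paths with a fixed end point, Chern and Shi [2] use this translation and the same divisibility property. They combine them with a Christoffel-type determinant formula [7], which is not needed here. Yu [12] works in the same framework.
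- Triangular matrices with reversed blocks of rows occur in [4, 8], and the same block structure underlies the continued fraction evaluations in [3, 6].
- The constant $c$ plays a similar role in [8, Lemma 8].
- The bordered determinant of Section 5 comes from the classical determinant formula for orthogonal polynomials [9, Section 2.2].

Our contribution is the basis (3.4), together with the observation that its triangularising property follows from counting only the shortest paths.

Section 2 records two facts about paths, and Section 3 constructs the basis. Theorems 3 and 4 are proved in Sections 4 and 5. Section 6 contains specialisations, among them Theorems 1 and 2.

## 2. Two facts about three-step paths

Set $a_m(-1)=0$ for all $m\ge0$. Sorting paths by their first step gives
$$
a_{m+1}(h)=a_m(h+1)+(x+y)\,a_m(h)+t\,a_m(h-1),\qquad m,h\ge0.
\tag{2.1}
$$

The three step weights add up to $c$. Hence the unrestricted paths of length $m$ from a given point have total weight $c^m$. If they start at height $h-1$ and $m<h$, none of them goes below the axis. If $m=h$, exactly one does, namely the path consisting of down-steps only. Therefore
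$$
a_m(h-1)=
\begin{cases}
c^m,&0\le m<h,\\
c^m-t^m,&m=h.
\end{cases}
\tag{2.2}
$$
For $m=h=0$, this agrees with our convention $a_0(-1)=0$.

## 3. The polynomials $f_i$

All polynomials in $z$ have coefficients in $\mathbb Z[x,y]$, and "linear" refers to this ring. Define
$$
p_{-1}=0,\qquad p_0=1,\qquad p_{h+1}=(z-x-y)\,p_h-t\,p_{h-1}\quad(h\ge0).
$$
For $h\ge0$, the polynomial $p_h$ is monic of degree $h$. If $u$ and $v$ are determined by $u+v=z-x-y$ and $uv=t$, then the recurrence gives $p_{h-1}=(u^h-v^h)/(u-v)$. Consequently, for $s\ge0$,
$$
q_s:=\frac{p_{sK-1}}{p_k}=\frac{u^{sK}-v^{sK}}{u^K-v^K}
\tag{3.1}
$$
is a symmetric polynomial in $u$ and $v$, and hence a polynomial in $z$. We have $q_0=0$. For $s\ge1$, the quotient $q_s$ is monic of degree $(s-1)K$. At $z=0$ we may take $u=-x$ and $v=-y$, so that
$$
q_s(0)=(-1)^{(s-1)K}[s].
\tag{3.2}
$$

Let $\varphi$ be the linear functional defined by $\varphi(z^m)=a_m(k)$.

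**Lemma 5.** *For all $m,s\ge0$,*
$$
\varphi(z^mq_s)=a_m(sK-1).
\tag{3.3}
$$

*Proof.* Define a linear functional $L$ by $L(z^m)=a_m(0)$. Then $L(z^mp_h)=a_m(h)$ for all $m\ge0$ and $h\ge-1$. This is clear for $h=-1$ and $h=0$, and (2.1) gives the induction step
$$
L(z^mp_{h+1})=a_{m+1}(h)-(x+y)\,a_m(h)-t\,a_m(h-1)=a_m(h+1).
$$
The case $h=k$ shows that $\varphi(f)=L(fp_k)$ for every polynomial $f$. Thus $\varphi(z^mq_s)=L(z^mp_{sK-1})=a_m(sK-1)$. $\square$

For $s\ge0$ and $1\le b\le k$, put
$$
f_{sK}=q_{s+1}-q_s,\qquad f_{sK+b}=z^{b-1}(z-c)\,q_{s+1}.
\tag{3.4}
$$
This defines one monic polynomial $f_i$ of each degree $i\ge0$. Let
$$
B_{i,j}=\varphi(z^jf_i),\qquad i,j\ge0.
$$

**Lemma 6.** *Let $s\ge0$ and $1\le b\le k$.*

(i) *In row $sK$ of $B$, the first non-zero entry is in column $sK$, and it equals $t^{sK}$.*

(ii) *In row $sK+b$ of $B$, the first non-zero entry is in column $(s+1)K-b$, and it equals $-t^{(s+1)K}$.*

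*Proof.* Put $h=(s+1)K$. By Lemma 5,
$$
B_{sK,j}=a_j(h-1)-a_j(sK-1),\qquad
B_{sK+b,j}=a_{j+b}(h-1)-c\,a_{j+b-1}(h-1).
$$
By (2.2), the first difference is $0$ for $j<sK$ and $t^{sK}$ for $j=sK$. The second is $0$ for $j+b<h$ and $-t^h$ for $j+b=h$. $\square$

For example, when $k=2$ the matrix $B$ begins
$$
\begin{pmatrix}
1&*&*&*&*&*&*\\
0&0&-t^3&*&*&*&*\\
0&-t^3&*&*&*&*&*\\
0&0&0&t^3&*&*&*\\
0&0&0&0&0&-t^6&*\\
0&0&0&0&-t^6&*&*\\
0&0&0&0&0&0&t^6
\end{pmatrix}.
$$

## 4. Proof of Theorem 3

Since $f_i$ is monic of degree $i$, the matrix $\big(\varphi(z^jf_i)\big)$ arises from $\big(\varphi(z^{i+j})\big)$ by adding to each row a linear combination of earlier rows. Hence
$$
D_0(n)=\det_{0\le i,j\le n-1}(B_{i,j}).
\tag{4.1}
$$

**Case 1:** $n=Kn_1+r$ with $2\le r\le k$. By Lemma 6(ii), the first non-zero entry in row $Kn_1+1$ of $B$ is in column $Kn_1+k\ge n$. So the matrix in (4.1) has a zero row, and $D_0(n)=0$.

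**Case 2:** $n=Kn_1+1$. For each $s=1,\dots,n_1$, reverse the order of the $k$ rows strictly between rows $(s-1)K$ and $sK$. This permutation has sign $(-1)^{n_1\binom k2}$. By Lemma 6, the resulting matrix is upper triangular. Its diagonal consists of $1$, followed for each $s=1,\dots,n_1$ by $k$ entries $-t^{sK}$ and one entry $t^{sK}$. Therefore
$$
D_0(n)=(-1)^{n_1\binom k2}\prod_{s=1}^{n_1}(-1)^k\,t^{sK^2}
=(-1)^{n_1\binom K2}\,t^{K^2\binom{n_1+1}2}.
$$

**Case 3:** $n=Kn_1$. The same row permutation gives the triangular matrix of Case 2 without its last row and column. The only diagonal entry lost is $t^{Kn_1}=t^n$, which yields the first line of (1.3). $\square$

## 5. Proof of Theorem 4

Consider the $(n+1)\times(n+1)$ matrix with rows
$$
\big(f_i(0),\,B_{i,0},\,B_{i,1},\,\dots,\,B_{i,n-1}\big),\qquad 0\le i\le n.
\tag{5.1}
$$
Row $i$ depends linearly on $f_i$. As in Section 4, we may therefore replace each $f_i$ by $z^i$ without changing the determinant. The first column then becomes $(1,0,\dots,0)^{\mathsf T}$, and the minor complementary to the entry $1$ is $D_1(n)$. Thus *the matrix* (5.1) *has determinant* $D_1(n)$.

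By (3.2) and (3.4), its first column is given by
$$
(-1)^if_i(0)=
\begin{cases}
[s+1]+(-1)^k[s],& i=sK,\\
c\,[s+1],& i=sK+1\text{ and }k\ge1,\\
0,& i=sK+b\text{ with }2\le b\le k.
\end{cases}
\tag{5.2}
$$

**Case 1:** $n=Kn_1+r$ with $2\le r\le k-1$. Take $i=Kn_1+2\le n$. Then $f_i(0)=0$, and the first non-zero entry in row $i$ of $B$ is in column $Kn_1+k-1\ge n$. So row $i$ of (5.1) vanishes, and $D_1(n)=0$.

**Case 2:** $n=Kn_1$, or $k\ge1$ and $n=Kn_1+1$. By Lemma 6, the last row of (5.1) is $(f_n(0),0,\dots,0)$. Expanding along this row and using (4.1), we get
$$
D_1(n)=(-1)^nf_n(0)\,D_0(n).
$$
Together with (5.2) and Theorem 3, this gives the first two lines of (1.4).

**Case 3:** $k\ge1$ and $n=Kn_1+k$. Take $i=Kn_1+1\le n$. By Lemma 6(ii),
$$
B_{i,0}=\dots=B_{i,n-1}=0,\qquad B_{i,n}=-t^{n+1}.
$$
Let $\Delta$ be the minor of $B$ with rows $\{0,\dots,n\}\setminus\{i\}$ and columns $0,\dots,n-1$. Expand the determinant of (5.1), and also the determinant (4.1) for $D_0(n+1)$, along row $i$. This gives
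$$
D_1(n)=(-1)^if_i(0)\,\Delta=c\,[n_1+1]\,\Delta,\qquad
D_0(n+1)=(-1)^{i+n}B_{i,n}\,\Delta=(-1)^k\,t^{n+1}\Delta.
$$
Since $n+1=K(n_1+1)$, Theorem 3 now shows that
$$
D_1(n)=(-1)^{(n_1+1)\binom K2+k}\;t^{K^2\binom{n_1+2}2-2K(n_1+1)}\;c\,[n_1+1].
$$
As $K^2-2K=k^2-1$, the exponent of $t$ equals $K^2\binom{n_1+1}2+(k^2-1)(n_1+1)$. This is the third line of (1.4). $\square$

## 6. Specialisations

Theorems 3 and 4 are identities in $\mathbb Z[x,y]$, so any values may be substituted for $x$ and $y$. If $x+y=xy=1$, then every path has weight $1$, and $a_m(0)$ is the Motzkin prefix number $\mathit{MP}_m$. Theorem 3 with $k=0$ then gives the identity from which [8] started.

**Corollary 7** ([8, Eq. (1.7)]). *For $n\ge1$, we have $\det_{0\le i,j\le n-1}(\mathit{MP}_{i+j})=1$.*

Many further substitutions are worked out in [8, Section 6], with references to the corresponding sequences in [5]. We finish by showing that the two theorems of Cigler and Krattenthaler, which we have not used, are also contained in Theorems 3 and 4.

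*Proof of Theorems 1 and 2.* The polynomial $\mathcal P^+_m(k,l)$ is homogeneous of degree $m+k-l$ in $x$ and $y$. Hence $a_m(k)$ has degree at most $m+k$, and its component of that degree is $\mathcal P^+_m(k,0)$. Reading paths backwards shows that this component equals $t^k\,\mathcal P^+_m(0,k)$. It follows that, for $\varepsilon\in\{0,1\}$, the component of degree $n(n+k-1+\varepsilon)$ of $D_\varepsilon(n)$ is
$$
t^{kn}\det_{0\le i,j\le n-1}\big(\mathcal P^+_{i+j+\varepsilon}(0,k)\big).
$$

In (1.3), the first line is homogeneous of degree $n(n+k-1)$. For $k\ge1$, the second line has degree smaller by $k$ and does not contribute.

In (1.4), the component of degree $n(n+k)$ is obtained from the first line by dropping the summand $(-1)^k[n_1]$, and from the third line by replacing $c$ with $t$. For $k\ge2$, the second line has degree smaller by $k-1$ and does not contribute.

Dividing these components by $t^{kn}$ gives (1.1) and (1.2). $\square$
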